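\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\textup{Var}}
\newcommand{\Nor}{\mathcal{N}}
\newcommand{\id}{\mathbf{I}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\pis}{\pi^*}
\newcommand{\eps}{\varepsilon}

\title{A Short Proof of the MALA Mixing Time Lower Bound\\ for Well-Conditioned Distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lee, Shen and Tian proved that the Metropolis-adjusted Langevin algorithm (MALA) can need $\Omega(\kappa d/\log^2 d)$ iterations to mix from an $e^d$-warm start, whatever its step size. We give a short, self-contained proof of this theorem, with the stronger bound $\Omega(\kappa d/\log d)$. The proof never expands the Metropolis ratio and uses no concentration inequality. By reversibility, it is enough to show that a single \emph{unadjusted} step in \emph{one} dimension is biased, and we read off this bias from the Gaussian characteristic function. The same argument gives bounds for smaller warmness and for Hamiltonian Monte Carlo.
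\end{abstract}

\section{Introduction}

Drawing samples from a density proportional to $e^{-f}$ on $\R^d$ is a basic task in statistics and machine learning. A standard test case is that of well-conditioned targets, for which $\id\preceq\nabla^2 f\preceq\kappa\id$. A standard method is MALA, which proposes an Euler step of the Langevin dynamics and corrects it with a Metropolis filter.

The cost of MALA depends on where it starts. Up to logarithmic factors, $\kappa\sqrt d$ iterations suffice from a polynomially warm start \cite{WSC22}, and $\kappa d$ suffice from an exponentially warm one \cite{DCWY19,CDWY20,LST20}. The main theorem of Lee, Shen and Tian \cite{LST21} says that the second rate cannot be improved. Their proof is a detailed study of the logarithm of the acceptance ratio on carefully chosen sets, which raises the following question.
\begin{center}
\emph{Can one see that MALA gets stuck without computing its acceptance ratio?}
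\end{center}
We show that one can, by looking instead at the error that the filter has to correct.

\subsection{Our results}

Mixing time, relaxation time and warmness are defined in Section~\ref{sec:prelims}, with the same meanings as in \cite{LST21}.

\begin{theorem}\label{thm:main}
There is a universal $c>0$ with the following property. For all $d\ge3$, $\kappa\ge4$ and $h>0$, there are a smooth $f$ with $\id\preceq\nabla^2f\preceq\kappa\id$ on $\R^d$ and an $e^d$-warm start such that the mixing time and the relaxation time of MALA with step size $h$ are both at least
\[
c\,\min\left\{\frac{\kappa d}{\log(\kappa d)},\ e^{d/20}\right\}.
\]
In particular, both are $\Omega(\kappa d/\log d)$ when $\kappa\le d^{O(1)}$.
\end{theorem}

The standing assumptions of \cite{LST21} are $\kappa\ge10$ and $\kappa=O(d^4)$. Theorem~\ref{thm:main} therefore contains their mixing time bound (their Theorem 3), with one factor of $\log d$ to spare, and their relaxation time bound (their Theorem 2). Its whole proof is in Sections~\ref{sec:large} and~\ref{sec:mix}.

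The next two statements are by-products and are not used for Theorem~\ref{thm:main}. The first concerns Metropolized Hamiltonian Monte Carlo (HMC) with $K$ leapfrog steps. It recovers Theorem 4 of \cite{LST21} and, at $K=1$, their Theorem 1. It also supplies the mixing time bound for all $K$, which they left open.

\begin{theorem}\label{thm:hmc}
Let $4\le\kappa\le d^{O(1)}$. For all step sizes $\eta>0$ and step counts $K\ge1$, there are $\lambda\in[1,\kappa]$ and an $e^d$-warm start such that HMC on $\Nor(0,\lambda^{-1}\id)$ has mixing time and relaxation time $\Omega\big(\frac{\kappa\sqrt d}{K\sqrt{\log d}}\big)$.
\end{theorem}

The second interpolates between the rates $\kappa\sqrt d$ and $\kappa d$ for MALA.

\begin{theorem}\label{thm:warm}
For $8\le\beta\le e^d$, Theorem~\ref{thm:main} holds with a $\beta$-warm start if $d$ is replaced by $\sqrt{d\log\beta}$ in the displayed bound.
\end{theorem}

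\subsection{Technical overview}

As in earlier work, we show that small steps move slowly and that large steps are rejected. The difficulty lies in the second claim, which we reduce to two observations.

\paragraph{Bias forces rejection.} At stationarity, as much mass moves from a region as moves to it, and the latter is at most the mass \emph{proposed} to it. So the chain is stuck wherever one unadjusted step from the target leaves a large deficit of mass. For a product target, deficits multiply across coordinates. A one-dimensional bias $\Delta$ thus yields a set of measure $e^{-d}$ on which the chance of moving is $O(e^{-\Delta d/2})$.

\paragraph{A Langevin step erases ripples.} Multiply a Gaussian density by $1+\eps\cos\omega t$. To first order in $\eps$, the drift amplifies this ripple by $1+h\omega^2$, while the noise damps it by $e^{-h\omega^2}$. Once $h\omega^2\ge3$, most of the ripple is lost, so $\Delta\asymp\eps$. The Hessian constraint allows $\eps\omega^2\asymp\kappa$, and hence $\Delta\asymp\min\{1,\kappa h\}$. Because the ripple multiplies the density, and is not added to its logarithm, the calculation leaves no higher-order terms to estimate and is valid for every $h>0$.

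\subsection{Prior work}

\paragraph{Lower bounds for MALA.} The split into small and large steps, the linear test function for small steps, and the use of cosine-perturbed Gaussian products come from Chewi et al.\ \cite{CLA21} and from \cite{LST21}. The choice of a wavelength of order $\sqrt h$ and an amplitude of order $\kappa h$ is that of \cite{LST21}. Their argument runs through eleven lemmas and treats three ranges of $h$ with three targets. It decomposes the log acceptance ratio, bounds the drift terms, proves concentration for the main term, estimates the measures of two bad sets, and follows whole trajectories when $h$ is small. None of these steps is needed here.

Wu, Schmidler and Chen \cite{WSC22} proved a lower bound of order $\kappa\sqrt d/\log^3 d$ from a constant-warm start for polynomially bounded $\kappa$, again through concentration for a perturbed Gaussian. Their bound also tracks the accuracy, which Theorem~\ref{thm:warm} does not. Qin \cite{Qin26} modified these constructions to bound the spectral gap by $O(\max\{\log(\kappa d)/(\kappa d),e^{-cd}\})$ for $\kappa$ bounded away from $1$. The relaxation time statement in Theorem~\ref{thm:main} is thus known. A bound on the gap alone does not give a mixing time bound at constant accuracy from a start of prescribed warmness.

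\paragraph{General tools.} That large holding probabilities obstruct convergence is classical \cite{RT96,HSV14}. Lemma~\ref{lem:flow} below is an averaged form of the bound obtained by dropping the minimum in the Metropolis rule, which Brown and Jones \cite{BJ22} use pointwise, for instance at the mode. Inequality \eqref{eq:type} is the Markov type inequality of Ball \cite{Ball92}, and spectral arguments for mixing lower bounds also appear in \cite{WSC22}. Our contribution is the reduction to a one-dimensional bias (Proposition~\ref{prop:trap}) and the computation of that bias (Lemma~\ref{lem:bias}).

\section{Preliminaries}\label{sec:prelims}

\subsection{Notation}

Let $P$ be a Markov kernel that is reversible for a distribution $\pis$ with a density on $\R^d$. A start $\pi_0$ is \emph{$\beta$-warm} if $d\pi_0/d\pis\le\beta$. For example, $\pis$ conditioned on a set $S$ is $1/\pis(S)$-warm. The \emph{mixing time} from $\pi_0$ is the least $n\ge0$ with $\|\pi_0P^n-\pis\|_{\textup{TV}}\le1/e$. The \emph{relaxation time} is the reciprocal of the spectral gap
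\begin{equation}\label{eq:gap}
\inf_\psi\frac{\E(\psi(X')-\psi(X))^2}{2\,\Var\,\psi(X)},\qquad X\sim\pis,\quad X'\sim P(X,\cdot).
\end{equation}
Reversibility means that $(X,X')$ and $(X',X)$ have the same law. We will use the Gaussian characteristic function in the form
\begin{equation}\label{eq:char}
\E\cos(b+G)=e^{-\sigma^2/2}\cos b\qquad\text{for }b\in\R,\ G\sim\Nor(0,\sigma^2).
\end{equation}

\subsection{Metropolis-adjusted Langevin algorithm}

Let $\pis\propto e^{-f}$. From the point $x$, MALA proposes
\[
y=x-h\nabla f(x)+\sqrt{2h}\,\xi,\qquad\xi\sim\Nor(0,\id).
\]
Writing $q(x,y)$ for the proposal density, it moves to $y$ with probability $\min\{1,\frac{\pis(y)q(y,x)}{\pis(x)q(x,y)}\}$, and otherwise stays at $x$. We need only two properties of this rule: the chain is reversible for $\pis$, and the next state is either the current state or the proposal. We call any chain with these properties \emph{Metropolized}.

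Throughout, $X\sim\pis$, $Y$ is the proposal made from $X$, and $X'\in\{X,Y\}$ is the next state. Subscripts on these vectors denote coordinates. We write $a(x)=P(x,\R^d\setminus\{x\})$ for the probability of moving from $x$.

\section{Lower bound for large step sizes}\label{sec:large}

In Section~\ref{ssec:trap} we turn one-dimensional bias into slow mixing. In Section~\ref{ssec:bias} we construct a target with large bias.

\subsection{From bias to rejection}\label{ssec:trap}

\begin{lemma}\label{lem:flow}
For a Metropolized chain and any measurable $\phi\ge0$, we have $\E[\phi(X)a(X)]\le\E\phi(Y)$.
\end{lemma}
\begin{proof}
By reversibility, and since $X'=Y$ whenever $X'\ne X$,
\[
\E[\phi(X)a(X)]=\E[\phi(X)\one_{X'\ne X}]=\E[\phi(X')\one_{X'\ne X}]\le\E\phi(Y).\qedhere
\]
\end{proof}

For MALA with $f(x)=\sum_iV(x_i)$, the pairs $(X_i,Y_i)$ are independent and identically distributed. We exploit this by taking $\phi$ to be a product.

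\begin{proposition}\label{prop:trap}
Let $d\ge3$, and consider a Metropolized chain for which the pairs $(X_i,Y_i)$ are i.i.d. Let $u:\R\to[-1,1]$ be measurable, and put $\Delta=\E u(X_1)-\E u(Y_1)$. Then the relaxation time, and the mixing time from some $e^d$-warm start, are at least $\frac14e^{\Delta d/2}$.
\end{proposition}
\begin{proof}
Set $\delta=e^{-\Delta d/2}$ and
\[
\phi(x)=\prod_{i=1}^d\left(1+\frac{u(x_i)-\E u(X_1)}{2}\right).
\]
Each factor lies in $[0,2]$. By independence, $\E\phi(X)=1$ and $\E\phi(Y)=(1-\Delta/2)^d\le\delta$. So $\mu=\phi\,\pis$ is a probability measure with $\mu\le2^d\pis$, and Lemma~\ref{lem:flow} gives $\E_\mu a\le\delta$. By Markov's inequality, the set $B=\{a\le2\delta\}$ has $\mu(B)\ge\frac12$. Hence $\pis(B)\ge2^{-d-1}\ge e^{-d}$.

As $\pis$ has a density, we can choose $S\subseteq B$ with $\pis(S)=e^{-d}\le\frac18$. Start the chain from $\pis$ conditioned on $S$. The probability that it moves at all in $n$ steps is at most $2\delta n$. For $n\le1/(4\delta)$, the event $S$ therefore shows that its distance to $\pis$ is at least $\frac12-\frac18>\frac1e$. Finally, $\psi=\one_S$ in \eqref{eq:gap} bounds the gap by $2\delta/(1-\pis(S))\le4\delta$.
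\end{proof}

\subsection{A biased target in one dimension}\label{ssec:bias}

Given $\kappa\ge4$ and $h>0$, choose
\[
L=\frac\kappa2,\qquad\eps=\min\left\{\frac12,\frac{\kappa h}{24}\right\},\qquad\omega=\sqrt{\frac{\kappa}{8\eps}},
\]
so that $h\omega^2\ge3$. Define
\begin{equation}\label{eq:V}
w(t)=1+\eps\cos\omega t,\qquad V(t)=\frac L2t^2-\log w(t).
\end{equation}
Since $w\ge\frac12$, we have $|w''/w|\le2\eps\omega^2=\frac\kappa4$ and $(w'/w)^2\le4\eps^2\omega^2\le\frac\kappa4$. Therefore
\[
V''=L-w''/w+(w'/w)^2\in[\kappa/4,\kappa]\subseteq[1,\kappa].
\]

\begin{lemma}\label{lem:bias}
For MALA with $f(x)=\sum_iV(x_i)$, we have $\E\cos\omega X_1-\E\cos\omega Y_1\ge\eps/5$.
\end{lemma}
\begin{proof}
Let $G\sim\Nor(0,1/L)$ and $s=\E\cos\omega G=e^{-\omega^2/(2L)}$. The law of $X_1$ has density $w/Z$ with respect to that of $G$, where $Z=\E w(G)\le\frac32$. Using $\cos^2b=\frac12(1+\cos2b)$ and \eqref{eq:char},
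\begin{equation}\label{eq:before}
Z\,\E\cos\omega X_1=s+\eps\,\E\cos^2\omega G\ge s+\frac\eps2.
\end{equation}
The proposal is $Y_1=(1-hL)X_1+h\,w'(X_1)/w(X_1)+\sqrt{2h}\,\xi_1$. Averaging over $\xi_1$ by \eqref{eq:char},
\[
Z\,\E\cos\omega Y_1=e^{-h\omega^2}\,\E\left[w(G)\cos\left(\omega(1-hL)G+h\omega\frac{w'(G)}{w(G)}\right)\right].
\]
Cosine is $1$-Lipschitz, so for every real $b$ we have, pointwise,
\[
w\cos\left(b+h\omega\frac{w'}{w}\right)\le w\cos b+h\omega|w'|\le\cos b+\eps(1+h\omega^2).
\]
Take $b=\omega(1-hL)G$ and apply \eqref{eq:char} again. As $2hL+(1-hL)^2=1+h^2L^2$, this gives
\begin{equation}\label{eq:after}
Z\,\E\cos\omega Y_1\le e^{-\omega^2(1+h^2L^2)/(2L)}+\eps(1+h\omega^2)e^{-h\omega^2}\le s+\frac\eps5.
\end{equation}
The last step holds because $(1+r)e^{-r}\le4e^{-3}<\frac15$ for $r\ge3$. Subtracting \eqref{eq:after} from \eqref{eq:before} and dividing by $Z\le\frac32$ proves the lemma.
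\end{proof}

\section{Mixing time lower bound for MALA}\label{sec:mix}

We now treat small steps on the standard Gaussian, and then combine the two cases.

\subsection{Lower bound for small step sizes}

\begin{proposition}\label{prop:slow}
Consider a Metropolized chain with $\pis=\Nor(0,\id)$, and put $\rho=\E(Y_1-X_1)^2$. Then the relaxation time, and the mixing time from some $7$-warm start, are at least $1/(56\rho)$.
\end{proposition}
\begin{proof}
Let $\psi(x)=x_1$. Since $X'\in\{X,Y\}$, we have $\E(\psi(X')-\psi(X))^2\le\rho$, so the gap is at most $\rho/2$.

Now run the chain $X^{(0)},X^{(1)},\dots$ from $X^{(0)}\sim\pis$. The operator $P$ is a self-adjoint contraction on $L^2(\pis)$, and $1-r^n\le n(1-r)$ for $r\in[-1,1]$. By the spectral theorem,
\begin{equation}\label{eq:type}
\E\big(X^{(n)}_1-X^{(0)}_1\big)^2=2\langle\psi,(I-P^n)\psi\rangle\le2n\langle\psi,(I-P)\psi\rangle\le n\rho.
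\end{equation}
Our start is $\pis$ conditioned on $\{x_1\ge1\}$, a set of measure $0.158\ldots>\frac17$. By \eqref{eq:type} and Markov's inequality,
\[
\Pr\big[X_1^{(n)}\le0\ \big|\ X_1^{(0)}\ge1\big]\le7n\rho.
\]
Since $\pis(x_1\le0)=\frac12$, the distance to $\pis$ is at least $\frac12-\frac18>\frac1e$ for all $n\le1/(56\rho)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{ssec:proof}

\begin{proof}
Let $h_0=240\log(\kappa d)/(\kappa d)$, and note that $h_0\le240$.

If $h\le h_0$, take $f(x)=\frac12\|x\|_2^2$. Then $Y_1-X_1=-hX_1+\sqrt{2h}\,\xi_1$, so $\rho=h^2+2h=O(h_0)$. Proposition~\ref{prop:slow} gives the lower bound $\Omega(1/h_0)$, from a start of warmness $7\le e^d$.

If $h>h_0$, take $f(x)=\sum_iV(x_i)$ with $V$ as in \eqref{eq:V}. Lemma~\ref{lem:bias} and Proposition~\ref{prop:trap}, with $u(t)=\cos\omega t$, give the lower bound
\[
\frac14e^{\eps d/10}=\frac14\min\left\{e^{d/20},e^{\kappa hd/240}\right\}\ge\frac14\min\left\{e^{d/20},\kappa d\right\}.\qedhere
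\]
\end{proof}

\section{Lower bounds for HMC}\label{sec:hmc}

From $x^{(0)}$, HMC draws $v\sim\Nor(0,\id)$ and computes the leapfrog positions
\[
x^{(1)}=x^{(0)}+\eta v-\tfrac{\eta^2}2\nabla f(x^{(0)}),\qquad x^{(k+1)}=2x^{(k)}-x^{(k-1)}-\eta^2\nabla f(x^{(k)}).
\]
It then accepts or rejects $x^{(K)}$ by the Metropolis rule for the Hamiltonian. The resulting chain is reversible for $\pis$ \cite{Neal11}, so it is Metropolized in our sense. The case $K=1$ is MALA with $h=\eta^2/2$. The Chebyshev representation below, and the resonance in Case 2, are due to \cite{LST21}.

\begin{proof}[Proof of Theorem~\ref{thm:hmc}]
Let $\pis=\Nor(0,\lambda^{-1}\id)$ and $z=\eta^2\lambda$. The recursion above is then the one defining the Chebyshev polynomials $T_k$ and $U_{k-1}$. Hence
\[
Y=TX+\eta Uv,\qquad\text{where }T=T_K(1-z/2),\quad U=U_{K-1}(1-z/2).
\]
In particular, the pairs $(X_i,Y_i)$ are i.i.d. The identity $T_K(t)^2+(1-t^2)U_{K-1}(t)^2=1$ shows that $\sqrt\lambda\,Y_1\sim\Nor(0,1+b^2)$, where $b=z|U|/2$. By \eqref{eq:char}, the function $u(t)=\cos(\sqrt\lambda\,t)$ has bias $e^{-1/2}(1-e^{-b^2/2})\ge\frac15\min\{1,b^2\}$. Proposition~\ref{prop:trap} bounds both times below by
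\begin{equation}\label{eq:hmc}
\tfrac14\exp\left(\tfrac d{10}\min\{1,b^2\}\right).
\end{equation}

\emph{Case 1: $\eta^2\kappa\ge4$.} Take $\lambda=\kappa$. Then $1-z/2\le-1$, so $|U|\ge1$ and $b\ge1$, and \eqref{eq:hmc} suffices.

In the remaining cases $\eta^2\kappa<4$. Put $\vartheta=2\arcsin(\eta\sqrt\lambda/2)\in(0,\pi)$, so that
\[
T=\cos K\vartheta,\qquad U=\frac{\sin K\vartheta}{\sin\vartheta},\qquad b=\tan(\vartheta/2)\,|\sin K\vartheta|.
\]
Let $\alpha\ge\eta\sqrt\kappa$ be the value of $\vartheta$ at $\lambda=\kappa$. Since $\kappa\ge4$ and $\arcsin$ is convex on $[0,1]$, each $\vartheta\in[\alpha/2,\alpha]$ arises from some $\lambda\in[1,\kappa]$.

\emph{Case 2: $K\alpha\ge\pi$.} Choose $\vartheta\in[\alpha/2,\alpha]$ to be a multiple of $\pi/K$. Then $Y=\pm X$, so the chain never leaves the centered ball of measure $\frac12$. Both times are infinite.

\emph{Case 3: $K\alpha<\pi$.} The choice $\vartheta=\alpha/2$ gives $b\ge\frac\alpha4\cdot\frac{K\alpha}\pi\ge\frac{K\eta^2\kappa}{4\pi}$. If $K\eta^2\kappa\ge40\sqrt{\log(\kappa d)/d}$, then \eqref{eq:hmc} is at least $\frac14\min\{e^{d/10},\kappa d\}$, which suffices. Otherwise take $\lambda=1$. From $|\sin Kt|\le K|\sin t|$ we get $|U|\le K$ and $(1-T)^2\le4\sin^2(K\vartheta/2)\le K^2\eta^2$. Thus
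\[
\rho=(1-T)^2+\eta^2U^2\le2K^2\eta^2\le\frac{80K\sqrt{\log(\kappa d)}}{\kappa\sqrt d},
\]
and Proposition~\ref{prop:slow} finishes the proof.
\end{proof}

\section{Conclusion}

Two one-dimensional statistics of the unadjusted proposal account for all the bounds above. A mean squared jump $\rho$ forces $\Omega(1/\rho)$ iterations, and a bias $\Delta$ forces $\Omega(e^{\Delta d/2})$. The form of the acceptance rule plays no role beyond reversibility.

\paragraph{Random step sizes.} A random step size shared by all coordinates destroys the independence used in Proposition~\ref{prop:trap}. Some such limitation is necessary, since Qin \cite{Qin26} shows that a uniformly random step size achieves relaxation time $\widetilde O(\kappa\sqrt d)$.

\paragraph{Prescribed starts.} As in \cite{LST21}, the start is chosen adversarially, subject to its warmness. We make no claim about any particular initialization, such as a Gaussian centered at the mode.

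\appendix

\section{Other starting distributions}

\subsection{Smaller warmness}

\begin{proof}[Proof of Theorem~\ref{thm:warm}]
Let $D=\sqrt{d\log\beta}$ and $\theta=D/(2d)\le\frac12$. In the proof of Proposition~\ref{prop:trap}, use instead
\[
\phi(x)=\prod_{i=1}^d\big(1+\theta(u(x_i)-\E u(X_1))\big),\qquad\delta=e^{-\Delta D/2}.
\]
Again $\phi\ge0$, $\E\phi(X)=1$ and $\E\phi(Y)=(1-\theta\Delta)^d\le\delta$, so $\mu(B)\ge\frac12$. Moreover, $\E\phi(X)^2\le(1+\theta^2)^d\le\beta^{1/4}$. Cauchy--Schwarz gives $\frac14\le\mu(B)^2\le\beta^{1/4}\pis(B)$, and so $\pis(B)\ge1/\beta$ because $\beta\ge8$. Choosing $S\subseteq B$ with $\pis(S)=1/\beta\le\frac18$, we obtain the lower bound $\frac14e^{\Delta D/2}$ from a $\beta$-warm start. The start in Proposition~\ref{prop:slow} is also $\beta$-warm. Now repeat Section~\ref{ssec:proof} with $h_0=240\log(\kappa D)/(\kappa D)$.
\end{proof}

In particular, for polynomially bounded $\kappa$, the bound $\Omega(\kappa d/\log d)$ holds at warmness $C^d$ for every fixed $C>1$, with a constant depending on $C$. The conclusion of \cite{LST21} notes that their construction does not go below $C=2$.

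\subsection{An explicit product start}

The set $S$ in Proposition~\ref{prop:trap} is defined through the function $a$. For the target \eqref{eq:V} and large $d$, one may instead start from the product measure $\mu$ in that proof, with $u(t)=\cos\omega t$. Indeed, $\E_\mu a\le\delta$ gives $\|\mu P^n-\mu\|_{\textup{TV}}\le n\delta$. The means of $u(x_i)$ under $\mu$ and under $\pis$ differ by $\frac12\Var\,u(X_1)$. In the notation of Lemma~\ref{lem:bias}, $w/Z\ge\frac13$ and $s\le e^{-1/4}$, so
\[
\Var\,u(X_1)\ge\tfrac13\Var\,u(G)=\tfrac16(1-s^2)^2\ge\tfrac1{40}.
\]
Chebyshev's inequality for $\frac1d\sum_iu(x_i)$ under the two product measures then gives $\|\mu-\pis\|_{\textup{TV}}\ge1-O(1/d)$. Hence $\|\mu P^n-\pis\|_{\textup{TV}}\ge\frac34-O(1/d)$ for all $n\le1/(4\delta)$.

\end{document}
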